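\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\st}{\star}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\sD}{{\mathsf D}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\bb}{{\mathsf b}}
\newcommand{\perf}{{\mathsf{perf}}}
\newcommand{\op}{{\mathsf{op}}}
\newcommand{\modl}{{\operatorname{\mathsf{--mod}}}}
\newcommand{\tors}{{\operatorname{\mathsf{-tors}}}}
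\newcommand{\ctra}{{\operatorname{\mathsf{-ctra}}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\id}{id}

\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\begin{document}

\title{Exotic enhancements of the MGM category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 For a finitely generated ideal in a commutative ring, the MGM duality
identifies the triangulated categories of complexes with torsion and
with contramodule cohomology.
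 If the ideal is weakly proregular, this category is the derived
category of an abelian category, so it has a unique DG-enhancement.
 We show that for general ideals the uniqueness fails in every positive
characteristic.
 For each prime~$p$ we construct an affine scheme $X$ over $\F_p$ with
a closed point $Z$, cut out by finitely many equations, such that
the bounded and unbounded derived categories $\sD^\st_{\mathsf{qc},Z}(X)$
have infinitely many $\F_p$-linear DG-enhancements, pairwise
inequivalent even as $\infty$-categories.
 This answers a question of Canonaco, Neeman, and Stellari in
the negative.
 For any prescribed~$n$, the example can be chosen so that
the enhancements have equivalent homotopy $n$-categories.
 They are obtained by deforming along Hochschild classes that factorize
through the cyclotomic Frobenius map.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}
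\section{Introduction}
\medskip

\setcounter{subsection}{-1}
\subsection{{}}
 Let $I$ be a finitely generated ideal in a commutative ring~$R$.
 The Matlis--Greenlees--May duality of~\cite{DG,PSY}, in the form given
to it by Positselski~\cite[Theorem~3.4]{Pos}, is a triangulated
equivalence
\begin{equation} \label{mgm}
 \sD^\st_{I\tors}(R\modl)\simeq\sD^\st_{I\ctra}(R\modl),
 \qquad \st=\bb,\ +,\ -,\ \varnothing,
\end{equation}
between the complexes with $I$-torsion cohomology and the complexes with
$I$-contramodule cohomology (the derived complete complexes).
 We call either side the \emph{MGM category}.
 In geometric notation it is the derived category with supports
$\sD^\st_{\mathsf{qc},Z}(X)$, where $X=\Spec R$ and $Z=\Spec R/I$.

 A central point of~\cite{Pos} is that for a \emph{weakly proregular}
ideal the MGM category is a derived category in its own right, both of
the torsion modules and of the contramodules.
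 For a general ideal it is only given as a piece of $\sD(R\modl)$.
 One would like to know whether it is still a self-sufficient object,
that is, whether its triangulated structure remembers the homotopical
information inherited from the ambient category.

\subsection{{}}
 The precise form of this question is the \emph{uniqueness of
enhancements}.
 An enhancement of a triangulated category is a pretriangulated
DG-category, or more generally a stable $\infty$-category, having it as
the homotopy category.
 Following Lunts and Orlov~\cite{LO} and Antieau~\cite{Ant},
Canonaco, Neeman, and Stellari proved that the DG-enhancement is unique
for $\sD^\st(\mathsf A)$, where $\mathsf A$ is any abelian category,
and for $\sD^\st_{\mathsf{qc}}(X)$, where $X$ is any quasi-compact
quasi-separated scheme~\cite[Theorems~A and~B]{CNS1}.
 By~\cite[Corollary~1.4]{Pos}, the first of these results covers the MGM
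category of a weakly proregular ideal.

 The second result holds even when $\sD_{\mathsf{qc}}(X)$ is not
the derived category of quasi-coherent sheaves, which suggests that weak
proregularity might be irrelevant here.
 It is asked in~\cite[Question~5.10]{CNS1} whether the category
$\sD^\st_{\mathsf B}(\mathsf A)$ of complexes with cohomology in a Serre
subcategory $\mathsf B\subset\mathsf A$ always has a unique
DG-enhancement.
 The case of supports is raised again in~\cite[Problem~4.12]{CNS3}.
 For positive results with supports, and for the transfer of uniqueness
between the various bounded versions, see~\cite{CS,CNS4}.

\subsection{{}} \label{intro-results}
 We show that the answer is negative.
 Let $B$ be a finite commutative local algebra over $\F_p$ with
the residue field~$\F_p$.
 Let $S=B[s_1,\dotsc,s_m]$, and let $E$ be the injective envelope of
the residue field of $S$ at the origin.
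 Our rings are the trivial square-zero extensions
$$
 R=S\ltimes E, \qquad I=(s_1,\dotsc,s_m).
$$
 The main result, Theorem~\ref{main-theorem}, is the following.
 Fix a prime~$p$ and an integer $n\ge2$.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item \emph{For suitable $B$ and~$m$, each of the categories~\eqref{mgm}
has infinitely many\/ $\F_p$-linear DG-enhancements that are pairwise
inequivalent as\/ $\infty$-categories, although their homotopy
$n$-categories are all equivalent.}
\item \emph{For $B=\F_p$ and any even $m>pn$, the same holds with
stable\/ $\infty$-categories in place of\/ $\F_p$-linear DG-categories.}
\end{enumerate}
 The same assertions hold for the perfect complexes with supports.
 By~(a), the uniqueness fails whether enhancements are understood as
DG-categories over $\F_p$, as DG-categories over $\Z$, or as stable
$\infty$-categories.
 The smallest example in~(b) is $\F_2[s_1,\dotsc,s_6]\ltimes E$.

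\subsection{{}}
 Let us explain where the enhancements come from.
 The MGM category only depends on the derived completion of~$R$.
 For our rings this is a DG-ring with two nonzero homology modules,
in the degrees $0$ and~$m$, glued by a trivial Postnikov invariant.
 Changing the invariant changes the $\infty$-category.
 The difficulty is to find a change that the triangulated category does
not notice.

 The known examples of nonunique enhancements
include those of~\cite{Sch,DS2,RV,RSV} and the exotic equivalences in
the style of Franke~\cite{PP}.
 The usual reason why a Postnikov invariant goes unnoticed is that it
lies beyond the homological dimension of the base.
 This reason is not available to us.
 As $R$ is an ordinary ring, homology in degree~$m$ can only occur in
its derived completion when there is local cohomology in degree at
least~$m$.
 So the dimension of the base grows together with the gap.

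\subsection{{}}
 Instead, we use a reason specific to characteristic~$p$.
 Let $\cC$ be the $\infty$-category of perfect complexes of $S$-modules
supported at the origin.
 By Matlis duality, the Postnikov invariants in question correspond to
linear functionals on the topological Hochschild homology group
$\THH_2(\cC)$.
 It turns out that a functional does not affect the homotopy
$n$-category if it vanishes on all the cycles built from morphisms of
degree zero, homotopies between them, and \emph{one} Ext class of degree
at most~$n$.

 The cyclotomic Frobenius map repeats a cycle $p$~times.
 So it takes a cycle of the above kind to one whose Ext classes have
total degree at most~$pn$.
 If $m>pn$, this does not reach the local cohomology $H^m_I(S)$.
 On the other hand, the Frobenius image of the whole group $\THH_2(\cC)$
does reach $H^m_I(S)$, for suitable $B$ and~$m$.
 Composing Frobenius with a residue, we get a nonzero functional that
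the homotopy $n$-category cannot see.

\subsection{{}}
 Section~\ref{negligible-secn} contains the formal part of the argument.
 We describe modules over a square-zero extension as modules with
a null-homotopy of an obstruction map; this point of view is developed
by Barkan in~\cite{Bar}.
 The idea of obtaining a triangulated equivalence from an equivalence of
higher homotopy categories is taken from the work on Franke's
conjecture (see~\cite{PP}).
 The Frobenius argument is given in Section~\ref{frobenius-secn}.
 In Section~\ref{witt-secn} we construct the algebras $B$ needed to make
the enhancements $\F_p$-linear, and in Section~\ref{main-secn} we tell
the enhancements apart.
 The facts about $\THH$ that we use are listed in
Appendix~\ref{thh-appx}.

 Our method gives nothing in characteristic zero.
 We do not know whether $\sD_{I\tors}(R\modl)$ has a unique enhancement
for every $\mathbb Q$-algebra~$R$.

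\subsection{{}}
 Throughout, $k=\F_p$.
 We use the language of $\infty$-categories~\cite{HA}, and write $\Map$
for mapping spaces and $\hom$ for mapping spectra.
 The homotopy $n$-category $h_n\cX$ is obtained from $\cX$ by replacing
the mapping spaces with their truncations $\tau_{<n}$; so $h_1\cX$ is
the usual homotopy category.
 Tensor products, limits, and colimits are derived.
 The grading is homological, $\pi_i=H^{-i}$.
 A spectrum or complex is \emph{$c$-connective} if $\pi_i=0$ for $i<c$,
and \emph{eventually connective} if this holds for some~$c$.
 We denote by $V^*$ the Brown--Comenetz dual of a spectrum~$V$, so that
$\pi_iV^*=\Hom(\pi_{-i}V,\mathbb Q/\Z)$.
 For a complex of $k$-vector spaces this is the usual dual.

\Section{Negligible Natural Transformations} \label{negligible-secn}

 Let $\cX$ be an $\infty$-category and $Q$ be a functor from
$\cX^\op\times\cX$ to spaces.
 Denote by $\cL(Q)$ the $\infty$-category of pairs $(X,q)$ with
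$q\in Q(X,X)$.
 Formally, it is the lax equalizer of the Yoneda embedding and
the functor $Y\mapsto Q({-},Y)$ \cite[Definition~II.1.4]{NS}.
 By~\cite[Proposition~II.1.5]{NS}, the space of morphisms
$(X,q)\to(Y,q')$ is the equalizer of the two maps
$$
 \Map(X,Y)\rightrightarrows Q(X,Y), \qquad f\longmapsto f_*q,\ f^*q'.
$$
 A morphism of functors $\alpha\colon\Map\to Q$ defines a section
$X\mapsto(X,\alpha(\id_X))$ of the projection $\cL(Q)\to\cX$.
 Given two such morphisms $\alpha$ and~$\beta$, we denote by
$$
 \Eq(\alpha,\beta)=\cX\times_{\cL(Q)}\cX
$$
the fibered product of the two sections.
 Its objects are the objects $X\in\cX$ endowed with a path from
$\alpha(\id_X)$ to $\beta(\id_X)$.

 Now let $\cX$ be a presentable stable $\infty$-category, $F$ be
a colimit-preserving endofunctor of $\cX$, and $\eta\colon\id\to F$ be
a natural transformation.
 Put $Q(X,Y)=\Map(X,FY)$ and $\alpha_\eta(f)=\eta_Y\circ f$.
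 We set
$$
 \cE(\eta)=\Eq(\alpha_\eta,\alpha_0)
$$
and denote by $U\colon\cE(\eta)\to\cX$ the forgetful functor.
 So an object of $\cE(\eta)$ is an object $X\in\cX$ with a null-homotopy
of~$\eta_X$; we call it a \emph{lifting} of~$X$.
 More generally, a lifting of a functor $\cY\to\cX$ to $\cE(\eta)$ is
a null-homotopy of the restriction of $\eta$ to~$\cY$.
 For $\eta=0$ there is the \emph{zero section} $\cX\to\cE(0)$.

\begin{lem} \label{equalizer-lemma}
\textup{(a)} The\/ $\infty$-category $\cE(\eta)$ is stable and
presentable.
 The functor $U$ is conservative and preserves colimits.
 If $\cX$, $F$, and~$\eta$ are $k$-linear, then so is $\cE(\eta)$. \par
\textup{(b)} There is a fiber sequence, natural in $X$, $Y\in\cE(\eta)$,
\begin{equation} \label{hom-sequence}
 \hom(UX,FUY)[-2]\rarrow\hom(X,Y)\rarrow\hom(UX,UY).
\end{equation}
 In particular, $X$ is compact whenever $UX$ is.
\end{lem}

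\begin{proof}
 Part~(a): by~\cite[Proposition~II.1.5]{NS}, the $\infty$-category
$\cL(Q)$ of objects $X$ with a morphism $X\to FX$ is stable and
presentable, and its projection to $\cX$ is conservative and preserves
colimits.
 Hence both sections preserve colimits.
 So $\cE(\eta)$ is a limit of presentable stable $\infty$-categories
along colimit-preserving functors.
 Under the last assumption, the whole diagram is $k$-linear.

 Part~(b): on mapping spectra, the projection $\cL(Q)\to\cX$ has
the fiber $\hom(UX,FUY)[-1]$.
 Therefore, each of its sections has the fiber $\hom(UX,FUY)[-2]$.
 The functor $U$ is a base change of such a section.
\end{proof}

 Here is the main definition of this section.
 Let $\cC\subset\cX$ be a full subcategory and $r\ge1$.
 We say that $\eta$ is \emph{$r$-negligible on~$\cC$} if the composition
$$
 \Map(X,Y)\overset{\alpha_\eta}\rarrow\Map(X,FY)\rarrow
 \tau_{<r}\Map(X,FY)
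$$
is homotopic to zero as a morphism of functors on $\cC^\op\times\cC$.
 Equivalently, $\alpha_\eta$ lifts to the $r$-connective cover
$\tau_{\ge r}\Map(X,FY)$, naturally in $X$, $Y\in\cC$.

\begin{prop} \label{negligible-equivalence}
 If $\eta$ is $(n+2)$-negligible on $\cX$, then there is an equivalence
$h_n\cE(\eta)\simeq h_n\cE(0)$ commuting with the forgetful functors
to~$h_n\cX$.
\end{prop}

\begin{proof}
 Put $\overline Q=\tau_{<n+2}Q$, and denote by $\bar\alpha$
the composition of a morphism $\alpha\colon\Map\to Q$ with
$Q\to\overline Q$.
 We claim that the functor
$\Eq(\alpha,\beta)\to\Eq(\bar\alpha,\bar\beta)$ always induces
an equivalence of homotopy $n$-categories.

 The maps $Q(X,Y)\to\overline Q(X,Y)$ have $(n+2)$-connective fibers.
 So the induced maps of the spaces of paths between two given points have
$(n+1)$-connective fibers.
 In particular, our functor is essentially surjective.
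 Next, consider the fiber of a mapping space of $\Eq(\alpha,\beta)$ over
a point $f\in\Map(X,Y)$.
 It is a space of paths in the fiber of a mapping space of $\cL(Q)$,
which is itself a space of paths in $Q(X,Y)$.
 Hence our functor acts on the mapping spaces by maps with
$n$-connective fibers.
 Such maps become equivalences after applying $\tau_{<n}$, which proves
the claim.

 By assumption, $\bar\alpha_\eta\simeq\bar\alpha_0$.
 It remains to apply the claim to both arrows in the diagram
$\cE(\eta)\rarrow\Eq(\bar\alpha_\eta,\bar\alpha_0)\simeq
\Eq(\bar\alpha_0,\bar\alpha_0)\longleftarrow\cE(0)$ of
$\infty$-categories over~$\cX$.
\end{proof}

\begin{lem} \label{triangulated-lemma}
 Let $\cX$ and $\cY$ be stable\/ $\infty$-categories and $n\ge2$.
 Then any equivalence $h_n\cX\simeq h_n\cY$ induces a triangulated
equivalence $h_1\cX\simeq h_1\cY$.
\end{lem}

\begin{proof}
 This is a standard observation (cf.~\cite{PP}).
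 One can assume that $n=2$.
 By the Yoneda lemma in $h_1\cX$, a square with the sides $X\to Y\to Z$
and $X\to0\to Z$ is cocartesian if and only if the map
$$
 \pi_0\Map(Z,W)\rarrow
 \pi_0\bigl(\Map(Y,W)\times_{\Map(X,W)}\Map(0,W)\bigr)
$$
is bijective for all~$W$.
 This map only depends on the $1$-truncations of the mapping spaces,
hence only on the image of the square in $h_2\cX$.
 Furthermore, any diagram in $h_2\cY$ indexed by a two-dimensional
simplicial set lifts to~$\cY$.
 The shift functor and the distinguished triangles are defined by one
such square and by two such squares with a common side,
respectively~\cite[Definition~1.1.2.11]{HA}.
 So both are preserved.
\end{proof}

 The next proposition will allow us to pass from perfect complexes to
arbitrary ones.

\begin{prop} \label{ind-negligible}
 Let $\cX=\Ind(\cC)$, where $\cC$ is a small stable\/ $\infty$-category
whose homotopy category is equivalent to a countable one.
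 If $\eta$ is $(r+1)$-negligible on $\cC$, then it is $r$-negligible
on~$\cX$.
\end{prop}

\begin{proof}
 We are given a lifting $\Map(M,Y)\to\Omega^\infty\tau_{\ge r+1}
\hom(M,FY)$ of $\alpha_\eta$ for $M$, $Y\in\cC$.
 Both sides, as well as $\Map(M,FY)$, preserve filtered colimits
in~$Y$.
 So the lifting extends to all $Y\in\cX$.
 Take the right Kan extension in the first argument, and put
$$
 W(X,Y)=\varprojlim\nolimits_{M\in\cC_{/X}}\tau_{\ge r+1}\hom(M,FY).
$$
 Since $X$ is the colimit of the filtered diagram $\cC_{/X}$, we obtain
a factorization $\Map(X,Y)\to\Omega^\infty W(X,Y)\to\Map(X,FY)$ of
$\alpha_\eta$ on $\cX^\op\times\cX$.
 It suffices to show that the spectra $W(X,Y)$ are $r$-connective.

 Consider the abelian category of additive functors $N$ from
$(h_1\cC)^\op$ to abelian groups.
 The functor $\Hom({-},X)$ is the filtered colimit of the representable
functors $\Hom({-},M)$, so it is flat and
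$$
 \varprojlim\nolimits^i_{M\in\cC_{/X}}N(M)=\Ext^i(\Hom({-},X),N).
$$
 Flat modules over a countable additive category have projective
dimension at most~$1$ \cite{Sim,Nee}.
 So these derived limits vanish for $i\ge2$.
 Hence the limit of the Postnikov layer of degree~$j$ of the functor
$M\mapsto\tau_{\ge r+1}\hom(M,FY)$ is $(j-1)$-connective.
 Passing to the limit of the Postnikov tower, we see that $W(X,Y)$ is
$r$-connective.
\end{proof}

\Section{Cyclotomic Frobenius and Torsion Complexes}
\label{frobenius-secn}

 Let $B$ be a finite commutative local $k$-algebra with the residue
field~$k$.
 Fix $m\ge1$, and put $S=B[s_1,\dotsc,s_m]$ and $I=(s_1,\dotsc,s_m)$.
 Denote by $\cT$ the $\infty$-category of complexes of $S$-modules with
$I$-torsion cohomology, and by $\cC\subset\cT$ its subcategory of
perfect complexes.
 Then $\cT=\Ind(\cC)$, and $h_1\cC$ is equivalent to a countable
category.

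 The local cohomology module $H=H^m_I(S)$ is a free $B$-module with
the basis $s^w$, where $w\in\Z_{<0}^m$.
 The injective envelope of the residue field is
$$
 E=\Gamma_I(S^*)\simeq B^*\ot_BH.
$$
 From now on, $F$ denotes the functor $X\longmapsto X\ot_SE[2]$.
 For any $M$, $M'\in\cC$ there are natural equivalences
\begin{equation} \label{matlis}
 \hom(M,FM')\simeq\hom(M,\,M'\ot_SS^*)[2]\simeq\hom(M',M)^*[2].
\end{equation}
 The first one holds because $S^*$ is injective, so that
$E=\mathbb R\Gamma_I(S^*)$, while $M'$ is torsion.
 The second one holds because $M$ and $M'$ are perfect.

 For a functor $N$ from $\cC^\op\times\cC$ to spectra, we denote its
coend by $\int N$.
 Let $\bS[\cC]$ be the spectral category with the same objects as $\cC$
and the morphism spectra $\Sigma^\infty_+\Map(M,M')$.
 Then $N$ is a bimodule over $\bS[\cC]$, and the bar formula for
the coend reads $\int N=\THH(\bS[\cC];N)$.

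\begin{lem} \label{coend-lemma}
\textup{(a)} The natural map\/ $\int\hom\rarrow\THH(\cC)$ is
an equivalence. \par
\textup{(b)} Let $V$ be a spectrum with an action of the cyclic group
$C_p$ such that $\pi_iV=0$ for $i\ge-pn$.
 Then, for any equivariant map $\gamma\colon\THH(\cC)\to V$,
the composition
$$\textstyle
 \int\tau_{\ge-n}\hom\rarrow\THH(\cC)\overset\varphi\rarrow
 \THH(\cC)^{tC_p}\overset{\gamma}\rarrow V^{tC_p}
$$
is homotopic to zero.
\end{lem}

\begin{proof}
 Part~(a) is well known; we recall the argument.
 Consider the map $\int N\to\THH(\cC;N)$ for all the functors $N$ that
are exact in each argument.
 Both sides preserve colimits in~$N$.
 So it suffices to treat $N=\hom({-},P)\ot\hom(P',{-})$, when the target
is $\hom(P',P)$.
 One has
$\hom({-},P)=\varinjlim_j\Sigma^{-j}\Sigma^\infty\Map({-},P[j])$.
 By the Yoneda lemma for coends, the source is
$\varinjlim_j\Sigma^{-j}\hom(P',P[j])=\hom(P',P)$ as well.

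 Part~(b): put $\cA=\bS[\cC]$ and $N=\tau_{\ge-n}\hom$.
 By the naturality of the Frobenius map with coefficients
(Section~\ref{appx-coefficients}), our composition is homotopic to
$$
 \THH(\cA;N)\overset\varphi\rarrow\THH(\cA;N^{\ot_\cA p})^{tC_p}
 \rarrow V^{tC_p}.
$$
 The second arrow is induced by the equivariant map
$\THH(\cA;N^{\ot_\cA p})\to\THH(\cC)\to V$.
 The source of the latter map is a colimit of tensor products of $p$
values of $N$ with connective spectra.
 Hence it is $(-pn)$-connective, and the space of maps from it to $V$ is
contractible.
 So is the space of equivariant maps.
\end{proof}

 Recall that $\THH_*(k)=k[\sigma]$ with $\sigma$ in degree~$2$.

\begin{lem} \label{functionals-lemma}
\textup{(a)} The $S$-module of homotopy classes of natural
transformations $\eta\colon\id\to F$ of functors on $\cT$ is isomorphic
to the $S$-module of linear functionals
$\theta\colon\THH_2(\cC)\to k$. \par
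\textup{(b)} If $\theta$ vanishes on the image of
$\pi_2\int\tau_{\ge-n}\hom$, then $\eta$ is $(n+3)$-negligible
on~$\cC$. \par
\textup{(c)} If $\theta$ vanishes on $\sigma\THH_0(\cC)$, then $\eta$
comes from a $k$-linear natural transformation.
\end{lem}

\begin{proof}
 A natural transformation $\id\to F$ is determined by its restriction
to~$\cC$.
 So the spectrum of such transformations is the end of the functor
$\hom(M,FM')$.
 By~\eqref{matlis} and Lemma~\ref{coend-lemma}(a), this end is
$(\int\hom)^*[2]=\THH(\cC)^*[2]$.
 Taking $\pi_0$, we obtain part~(a).

 For any spectrum $V$ one has
$\tau_{<n+3}(V^*[2])=(\tau_{\ge-n}V)^*[2]$.
 So the same computation identifies the homotopy classes of morphisms of
functors $\Map(M,M')\to\tau_{<n+3}\Map(M,FM')$ with the characters of
the group $\pi_2\int\tau_{\ge-n}\hom$.
 The truncation of $\alpha_\eta$ corresponds to the restriction
of~$\theta$.
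 This proves part~(b).

 Finally, the same computation over~$k$ identifies the $k$-linear
natural transformations with the functionals on $\HH_2(\cC/k)$.
 The forgetful map is dual to $\THH_2(\cC)\to\HH_2(\cC/k)$.
 Since $\HH(\cC/k)$ is the cone of $\sigma$ acting on $\THH(\cC)$,
the kernel of the latter map is $\sigma\THH_0(\cC)$.
 Part~(c) follows.
\end{proof}

 Let $\Phi\colon\THH(B)\to B^{tC_p}$ be the composition of the Frobenius
map with the map induced by $\THH(B)\to B$
(Section~\ref{appx-commutative}).

\begin{lem} \label{residue-lemma}
 There are a\/ $\THH(k)$-linear map
$\rho\colon\THH(\cC)\to\THH(B)[-m]$ and a $C_p$-equivariant map
$\gamma\colon\THH(\cC)\to B[-m]$ such that
$$
 \gamma^{tC_p}\circ\varphi\simeq\Phi[-m]\circ\rho.
$$
 For every $j\ge0$, the map $\rho\circ s_1^j$ is surjective on
the homotopy groups.
\end{lem}

\begin{proof}
 For a subset $T\subset\{1,\dotsc,m\}$, let $\Pi_T\subset\Z^m$ be
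the monoid of all vectors whose coordinates outside of $T$ are
nonnegative.
 The ring $B[\Pi_T]$ is obtained from $S$ by inverting the $s_i$ with
$i\in T$.
 By Section~\ref{appx-localization}, the cyclotomic spectrum $\THH(\cC)$
is the total fiber of the cube $T\mapsto\THH(B[\Pi_T])$.
 By Section~\ref{appx-monoids}, there is a map of cubes of cyclotomic
spectra
$$\textstyle
 \THH(B[\Pi_T])=\THH(B)\ot\THH(\bS[\Pi_T])\rarrow
 \THH(B)\ot\bS[\Pi_T]=\bigoplus_{w\in\Pi_T}\THH(B).
$$
 It has a section as a map of cubes of spectra.
 On the right-hand side, the Frobenius acts from the summand~$w$ to
the summand~$pw$ by the Frobenius of $\THH(B)$, and $s_1$ acts by
shifting the index.

 If a vector $w$ has a nonnegative coordinate, then the related summand
of the cube is constant in one direction, so its total fiber vanishes.
 Otherwise, this summand is concentrated at the final vertex.
 Passing to the total fibers, we obtain a cyclotomic map
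$$\textstyle
 \THH(\cC)\rarrow\bigoplus_{w\in\Z_{<0}^m}\THH(B)[-m],
$$
which is surjective on the homotopy groups.
 Let $\rho$ be its component with $w=(-1,\dotsc,-1)$.
 Let $\gamma$ be its component with $w=(-p,\dotsc,-p)$, followed by
the map $\THH(B)\to B$.
 These maps satisfy the required identity, and $\rho\circ s_1^j$ is
the component with $w=(-1-j,-1,\dotsc,-1)$.
\end{proof}

 For a linear functional $\lambda\colon B\to k$, consider
the $\THH(k)$-linear map
$$
 \psi_\lambda=\lambda^{tC_p}\circ\Phi\colon\THH(B)\rarrow k^{tC_p}.
$$
 All the homotopy groups of its target are isomorphic to~$k$.
 The following theorem is the main result of this section.

\begin{thm} \label{negligible-class}
 Assume that $m>pn$, and that $\psi_\lambda$ is nonzero on\/
$\THH_{m+2}(B)$.
 Then there is a natural transformation $\eta\colon\id\to F$ such that
all the transformations $s_1^j\eta$, \,$j\ge0$, are nonzero and
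$(n+2)$-negligible on~$\cT$.
 If $\psi_\lambda$ vanishes on\/ $\THH_m(B)$, then they can be made
$k$-linear.
\end{thm}

\begin{proof}
 Let $\eta$ correspond to the functional
$$
 \theta\colon\THH_2(\cC)\overset\rho\rarrow\THH_{m+2}(B)
 \overset{\psi_\lambda}\rarrow\pi_{m+2}k^{tC_p}\simeq k.
$$
 By Lemma~\ref{residue-lemma}, the functionals $\theta\circ s_1^j$ are
nonzero, and $\theta$ is induced by the map
$(\lambda\gamma)^{tC_p}\circ\varphi$.
 Since $-m<-pn$, Lemma~\ref{coend-lemma}(b) applies to the equivariant
map $\lambda\gamma\colon\THH(\cC)\to k[-m]$.
 So $\eta$ is $(n+3)$-negligible on $\cC$ by
Lemma~\ref{functionals-lemma}(b), and $(n+2)$-negligible on $\cT$ by
Proposition~\ref{ind-negligible}.
 This property is preserved by composing with an endomorphism of~$F$.

 For $x\in\THH_0(\cC)$ one has
$\theta(\sigma x)=\Phi(\sigma)\psi_\lambda(\rho x)$, where
$\rho x\in\THH_m(B)$.
 So the last assertion follows from Lemma~\ref{functionals-lemma}(c).
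\end{proof}

\begin{ex} \label{prime-field-example}
 Let $B=k$ and $\lambda=\id$.
 The element $\Phi(\sigma)$ is invertible, so $\psi_\lambda$ is nonzero
on every power of~$\sigma$.
 Thus the first assertion of the theorem applies to all even $m>pn$.
 The assumption of the second assertion is never satisfied in this case.
\end{ex}

\Section{A Computation with Witt Vectors} \label{witt-secn}

 To obtain $k$-linear enhancements, we need pairs $(B,\lambda)$ for
which the lowest degree where $\psi_\lambda$ is nonzero is large.
 We start with a formula for $\Phi$ in degree~$2$.
 It is a form of the familiar relation between the cyclotomic and
the divided Frobenius (cf.~\cite{BMS}).

 Let $W_2(B)$ be the ring of Witt vectors of length two, $[x]$ be
the Teichm\"uller representative of $x\in B$, and
$\mathsf V\colon B\to W_2(B)$ be the Verschiebung.
 We normalize $\sigma$ to be the class of $p$ in
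$\THH_2(k)=p\Z/p^2\Z$.

\begin{lem} \label{witt-lemma}
 Let\/ $\Z[t_1,\dotsc,t_r]\to B$ be a surjection onto a $k$-algebra.
 Let $a=\mu_1+\dotsb+\mu_q$ be a sum of monomials such that $a$ and all
its partial derivatives map to zero in~$B$.
 Define $b\in B$ by the equation
$[\mu_1]+\dotsb+[\mu_q]=\mathsf V(b)$ in $W_2(B)$.
 Then there is an element $y\in\THH_2(B)$ with $\Phi(y)=b\,\Phi(\sigma)$.
\end{lem}

\begin{proof}
 Consider first any commutative monoid $\Pi$ and a surjection
$\Z[\Pi]\to B$ onto a $k$-algebra, with the kernel~$\fa$.
 By Sections~\ref{appx-commutative} and~\ref{appx-monoids}, the ring map
$\Phi$ factorizes naturally through $\THH(B/\bS[\Pi])$, and
$$
 \THH_2(B/\bS[\Pi])=\HH_2(B/\Z[\Pi])=\fa/\fa^2.
$$
 The $B$-module $\pi_2B^{tC_p}$ is freely generated by $\Phi(\sigma)$.
 So $\Phi$ defines a map $\beta\colon\fa\to B$.
 The Teichm\"uller representatives define a ring homomorphism
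$\Z[\Pi]\to W_2(B)$, whose restriction to $\fa$ has the form
$\mathsf V\circ\beta'$ for a second map $\beta'\colon\fa\to B$.
 Both $\beta$ and $\beta'$ are additive and natural in the pair
$(\Pi,B)$.
 Both take $p$ to~$1$ and satisfy the identity
$\beta(xa)=x^p\beta(a)$.

 Let us show that $\beta(a)=\beta'(a)=b$ for the element $a$ in
the lemma.
 By naturality, we can assume that $\Pi=\N^q$, that
$a=t_1+\dotsb+t_q$, and that $B=k[t_1,\dotsc,t_q]/(a)$.
 This ring embeds into its perfection.
 So we can further replace $B$ by its perfection and $\Pi$ by
$\N[1/p]^q$.
 Now $k[\Pi]\to B$ is a surjection of perfect rings, hence its kernel is
an idempotent ideal.
 It follows that $\fa/\fa^2$ is generated by~$p$, and $\beta=\beta'$.

 It remains to lift the class of $a$ in $\fa/\fa^2$ to
$\THH_2(B)=\HH_2(B/\Z)$, for $\Pi=\N^r$.
 By the Hochschild--Kostant--Rosenberg filtration, the latter group
surjects onto the first homology of the cotangent complex of $B$
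over~$\Z$.
 This homology is the kernel of the differential
$\fa/\fa^2\to\Omega^1_{\Z[\Pi]}\ot B$, which contains the class of $a$
by assumption.
\end{proof}

\begin{prop} \label{basic-algebra}
 There exist a finite local $k$-algebra $B_1$ with the residue field~$k$
and a functional $\lambda_1\colon B_1\to k$ such that $\psi_{\lambda_1}$
is zero on\/ $\THH_0(B_1)$ and nonzero on\/ $\THH_2(B_1)$.
\end{prop}

\begin{proof}
 Put $d=2p+1$ and
$P=k[c,c',z,x_1,\dotsc,x_{2p},y_1,\dotsc,y_{2p}]$.
 In this proof, the letter $w$ ranges over the variables $z$, $x_i$,
and~$y_i$.
 Set
$$\textstyle
 u=c^pzx_1\dotsm x_{2p}, \qquad v=c'^{\,p}zy_1\dotsm y_{2p}, \qquad
 a=u+v+\sum_ww^d,
$$
and $\ell_z=u+v$, \ $\ell_{x_i}=u$, \ $\ell_{y_i}=v$.
 The derivatives of $a$ with respect to $c$ and $c'$ vanish in $P$,
while
$$\textstyle
 w\,\partial a/\partial w=w^d+\ell_w, \qquad
 \sum_ww\,\partial a/\partial w=a.
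$$
 So the ideal $J\subset P$ generated by the partial derivatives
contains~$a$.

 For $g\in P$, let $\lambda_1(g)$ be the constant term of
$$\textstyle
 g\,u^{-1}v^{1-p}\prod_w(1+\ell_w/w^d)^{-1},
$$
expanded in the increasing powers of $c$ and~$c'$.
 Suppose that $g$ is a multiple of
$\partial a/\partial w=w^{d-1}(1+\ell_w/w^d)$.
 Then every term of the expansion has degree at least $d-1-p>0$ in~$w$.
 Hence $\lambda_1(J)=0$.

 A monomial $g$ can have $\lambda_1(g)\ne0$ only if
\begin{equation} \label{monomials}\textstyle
 g=u^{1-i}v^{p-1-j}\prod_ww^{de_w}, \qquad
 i,\,j,\,e_w\ge0, \quad \sum_we_w=i+j.
\end{equation}
 In this case $\lambda_1(g)$ is the coefficient of $u^iv^j$ in
$\prod_w(-\ell_w)^{e_w}$.
 The exponents of $c$ and $c'$ show that $i\le1$ and $j\le p-1$.
 So there are only finitely many such monomials.
 Thus $\lambda_1$ factorizes through the quotient $B_1$ of $P/J$ by
a high power of the ideal generated by the variables.
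 It is also clear from~\eqref{monomials} that $\lambda_1(uv^{p-1})=1$,
while $\lambda_1$ vanishes on the other monomials of degree~$p$ in $u$
and~$v$.

 Let us check that $\lambda_1$ vanishes on the $p$-th powers.
 Suppose that the monomial~\eqref{monomials} is a $p$-th power.
 Since $\sum_we_w\le p$, one has $e_w=0$ for one of the variables
$x_1$,~\dots, $x_{2p}$ and for one of the variables
$y_1$,~\dots,~$y_{2p}$.
 Hence $p$ divides $1-i$ and $p-1-j$, which means that $i=1$ and
$j=p-1$.
 Then $p$ divides all the $e_w$, so $\prod_w\ell_w^{e_w}$ is
a polynomial in $u^p$ and $v^p$.
 It does not contain $uv^{p-1}$, and $\lambda_1(g)=0$.
 As $\Phi$ acts on $\THH_0$ by $x\mapsto x^p$, we have shown that
$\psi_{\lambda_1}$ vanishes on $\THH_0(B_1)$.

 Finally, apply Lemma~\ref{witt-lemma} to the polynomial~$a$.
 In $B_1$ one has $w^d=-\ell_w$, so
$$
 \mathsf V(b)=[u]+[v]+[-u-v]+2p[-u]+2p[-v].
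$$
 Recall that $p[x]=\mathsf V(x^p)$, and that $[x]+[-x]$ is equal to $0$
for odd~$p$ and to $\mathsf V(x^2)$ for $p=2$.
 By the addition law for Witt vectors, $b$ differs from
$(u^p+v^p-(u+v)^p)/p$ by a $p$-th power.
 Therefore $\lambda_1(b)=-1$, and
$\psi_{\lambda_1}(y)=-\Phi(\sigma)\ne0$.
\end{proof}

\begin{cor} \label{tensor-power}
 For any integer $r\ge1$ there exist a finite local $k$-algebra $B$ with
the residue field~$k$, a functional $\lambda\colon B\to k$, and
an integer $j\ge r$ such that $\psi_\lambda$ is nonzero on\/ $\THH_j(B)$
and zero on\/ $\THH_i(B)$ for all $i<j$.
\end{cor}

\begin{proof}
 Take $B=B_1^{\ot r}$ and $\lambda=\lambda_1^{\ot r}$.
 Then $\THH(B)$ is the $r$-th tensor power of $\THH(B_1)$ over
$\THH(k)$.
 Since $\Phi$ is a natural map of commutative ring spectra,
$\psi_\lambda$ is the $r$-th tensor power of $\psi_{\lambda_1}$ followed
by the multiplication in $k^{tC_p}$.
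 So $\psi_\lambda(y^{\ot r})=(-\Phi(\sigma))^r\ne0$.

 The map $\psi_{\lambda_1}$ has a connective source and vanishes
on~$\pi_0$.
 Hence it lifts to a $\THH(k)$-linear map into $\tau_{\ge1}k^{tC_p}$.
 Consequently, $\psi_\lambda$ factorizes through the $r$-th tensor power
of this $\THH(k)$-module, which is $r$-connective.
 It remains to take for $j$ the lowest degree where $\psi_\lambda$ is
nonzero.
\end{proof}

\Section{Exotic Enhancements} \label{main-secn}

 We keep the notation of Section~\ref{frobenius-secn} and put
$R=S\ltimes E$.
 The ideal generated by $s_1$,~\dots, $s_m$ in $R$ is also denoted
by~$I$.
 Let $\wh S=B[[s_1,\dotsc,s_m]]$, with the maximal ideal~$\fm$.
 We will use the objects
$$
 K_j=S/(s_1^j,\dotsc,s_m^j)\in\cC, \qquad
 G=\mathbb R\Gamma_I(S)=H[-m]\in\cT.
$$
 For any $X\in\cT$ one has
\begin{equation} \label{torsion-formulas}\textstyle
 X\simeq X\ot_SG\simeq\varinjlim_j\hom(K_j,X), \qquad
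 X\ot_SE\simeq X\ot_BB^*[m].
\end{equation}
 Besides,
\begin{equation} \label{end-formulas}
 \hom(G,G)\simeq\wh S, \qquad
 \hom(G,\,G\ot_SE)\simeq\hom(G,S^*)\simeq H^*[m].
\end{equation}

 Given a natural transformation $\eta\colon\id\to F$ on $\cT$, denote by
$\cT(\eta)\subset\cE(\eta)$ the localizing subcategory generated by all
the liftings of objects of~$\cC$.
 It is compactly generated by Lemma~\ref{equalizer-lemma}(b).

\begin{lem} \label{liftings-lemma}
\textup{(a)} The objects $K_j$ have liftings $\wt K_j\in\cE(\eta)$.
 The object $G$ has a lifting $G_\eta$, which is unique up to
an isomorphism. \par
\textup{(b)} For any choice of the liftings, the objects $\wt K_j$
generate $\cT(\eta)$.
 Every object $X\in\cE(\eta)$ for which $UX$ is eventually connective
belongs to $\cT(\eta)$.
 In particular, $G_\eta\in\cT(\eta)$.
\end{lem}

\begin{proof}
 The $S$-module $K_j$ has projective dimension~$m$.
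 By~\eqref{torsion-formulas}, it follows that the spectrum
$\hom(K_j[c],FY)$ is $2$-connective for any $c$-connective $Y\in\cT$.
 In particular, the morphism $\eta_{K_j}$ vanishes.
 By~\eqref{end-formulas}, the groups $\pi_0$ and $\pi_1$ of
$\hom(G,FG)$ vanish.
 This proves part~(a).

 For part~(b), it suffices to show that any object $X$ with
a $c$-connective $UX$ belongs to the localizing subcategory generated by
the~$\wt K_j$.
 By~\eqref{hom-sequence} and the above estimate, any morphism
$K_j[c]\to UX$ lifts to a morphism $\wt K_j[c]\to X$.
 By~\eqref{torsion-formulas}, every element of $\pi_cUX$ comes from such
a morphism.
 So there is a morphism into $X$ from a direct sum of the objects
$\wt K_j[c]$ whose cone $X_1$ has a $(c+1)$-connective image in~$\cT$.
 Iterating, we get a sequence $X\to X_1\to X_2\to\dotsb$.
 Its colimit is annihilated by $U$, hence it is zero.
 Thus $X$ is the colimit of the fibers of the morphisms $X\to X_i$, and
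these fibers belong to the subcategory in question.
\end{proof}

\begin{prop} \label{standard-model}
 The\/ $\infty$-category $\cT(0)$ is equivalent to the standard
enhancement of\/ $\sD_{I\tors}(R\modl)$.
 The equivalence takes $G_0$ to $G_R=G\ot_SR$.
\end{prop}

\begin{proof}
 Apply the construction of Section~\ref{negligible-secn} to the whole
derived $\infty$-category $\cD(S)$, the functor $F$, and the zero
transformation.
 We get an $\infty$-category $\cE'$ containing $\cE(0)$ as a localizing
subcategory.
 Let $\zeta\colon\cD(S)\to\cE'$ be the zero section.

 By~\eqref{hom-sequence}, the endomorphism ring spectrum of the compact
object $\zeta(S)$ is an ordinary ring.
 It is an extension of $S$ by $E$, split by~$\zeta$.
 As~\eqref{hom-sequence} is natural, this ring acts in its ideal $E$, on
both sides, through the usual action of~$S$.
 Hence it is isomorphic to~$R$.
 By~\cite[Theorem~7.1.2.1]{HA}, there is a fully faithful
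colimit-preserving functor $\cD(R)\to\cE'$ taking $R$ to $\zeta(S)$.
 Its composition with ${-}\ot_SR$ is~$\zeta$.

 The complexes of $R$-modules with $I$-torsion cohomology form
the localizing subcategory generated by the Koszul complexes
$K_j\ot_SR$ \cite[Proposition~5.1]{Pos}.
 Its image in $\cE'$ is generated by the objects $\zeta(K_j)$.
 By Lemma~\ref{liftings-lemma}(b), this is $\cT(0)$.
\end{proof}

 We will distinguish the $\infty$-categories $\cT(\eta)$ by means of
the ring spectra
$$
 A(\eta)=\hom(G_\eta,G_\eta).
$$
 By~\eqref{hom-sequence} and~\eqref{end-formulas}, their only nonzero
homotopy groups are $\pi_0=\wh S$ and $\pi_m=H^*$.
 Such a ring spectrum is a square-zero extension of $\wh S$, classified
by a Postnikov invariant
$$
 \kappa(\eta)\in\THH^{m+2}(\wh S,H^*).
$$
 This invariant is natural with respect to maps of ring spectra, and it
vanishes if and only if the map $A(\eta)\to\wh S$ has a section
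(see~\cite{DS1} or~\cite[Section~7.4.1]{HA}).
 Define the \emph{order} of $\eta$ as
$$
 o(\eta)=\sup\,\{\,j\ge0\mid
 \kappa(\eta)\in\fm^j\THH^{m+2}(\wh S,H^*)\,\}.
$$
 It only depends on the equivalence class of the ring spectrum
$A(\eta)$.
 The zero section shows that $o(0)=\infty$.

\begin{lem} \label{order-lemma}
\textup{(a)} If the map $S\to\wh S$ lifts to a map of ring spectra
$S\to A(\eta)$, then $\eta=0$. \par
\textup{(b)} If $\eta\ne0$, then $o(\eta)<\infty$. \par
\textup{(c)} One has $o(s_1^j\eta)\ge j$.
\end{lem}

\begin{proof}
 Part~(a): such a map defines an exact functor from the perfect
complexes of $S$-modules to $\cE(\eta)$ taking $S$ to~$G_\eta$.
 Its composition with $U$ is the functor ${-}\ot_SG$, which restricts to
the embedding $\cC\to\cT$.
 So this embedding lifts to $\cE(\eta)$.
 Hence $\eta$ vanishes on $\cC$, and therefore on~$\cT$.

 Part~(b): by part~(a), we have $\kappa(\eta)\ne0$.
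 The module $\THH^{m+2}(\wh S,H^*)$ is dual to $\THH_{m+2}(\wh S;H)$.
 The latter is an $\fm$-torsion module, since $H$ is.
 So the former is $\fm$-adically separated.

 Part~(c): the endomorphism $s_1^j$ of the functor $F$ induces a functor
$\cE(\eta)\to\cE(s_1^j\eta)$ over~$\cT$.
 We obtain a map of ring spectra $A(\eta)\to A(s_1^j\eta)$ acting by
the identity on $\pi_0$ and by $s_1^j$ on~$\pi_m$.
 Thus $\kappa(s_1^j\eta)=s_1^j\kappa(\eta)$.
\end{proof}

 It remains to show that the object $G_R$ can be recognized from
the triangulated structure.

\begin{prop} \label{unit-is-intrinsic}
 Any triangulated autoequivalence\/ $\Theta$ of\/
$\sD_{I\tors}(R\modl)$ takes $G_R$ to a shift of~$G_R$.
\end{prop}

\begin{proof}
 The MGM duality takes a torsion complex $X$ to the complete complex
$\wh X=\hom(G_R,X)$.
 It identifies the torsion complexes with the complete modules over
the derived completion $A=\wh{G_R}$ of the ring~$R$.
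 This is a connective commutative ring spectrum with $\pi_0A=\wh S$.

 The Koszul complex $K=K_1\ot_SR\simeq B\oplus B^*[m]$ is a connective
$A$-algebra.
 It is self-dual over $R$ up to a shift, and it generates the compact
objects of our category as a thick subcategory.
 Call a complex \emph{finite} if the direct sum of all its homotopy
groups is finite.
 Then $\hom(C,G_R)$ and $\hom(C,k)$ are finite for every compact
object~$C$.
 Putting $X=\Theta(G_R)$ and $Y=\Theta^{-1}(k)$, we conclude that
$X\ot_RK$ and $Y\ot_RK$ are finite.
 Since $\wh X=\varprojlim_jX\ot_SK_j$, and likewise for~$Y$, it follows
that $\wh X$ and $\wh Y$ are eventually connective.

 Consider the complex of vector spaces
$$
 V=\wh X\ot_Ak=X\ot_Rk=(X\ot_RK)\ot_Kk.
$$
 The last expression shows that $V$ is eventually connective and has
finite homotopy groups.
 The dual complex $V^*=\hom(X,k)$ has the same homotopy groups as
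$\hom(G_R,Y)=\wh Y$, so it is eventually connective, too.
 Hence $V$ is finite.

 We claim that any eventually connective complete $A$-module $N$ with
a finite $N\ot_Ak$ is perfect.
 If $N\ne0$, then its lowest homotopy group $\pi_cN$ is a nonzero
$I$-contramodule.
 By the Nakayama lemma for contramodules (see~\cite[Section~2]{Pos}),
the vector space $\pi_c(N\ot_Ak)=\pi_cN/\fm\pi_cN$ is nonzero.
 Lift a basis of it to a morphism $A^r[c]\to N$.
 Passing to the cone decreases the total dimension of
$\pi_*(N\ot_Ak)$, so the claim follows by induction.
 The same argument shows that $N\simeq A^r[c]$ if $N\ot_Ak$ is
concentrated in the degree~$c$.

 So $\wh X$ is perfect, and $\hom(X,X)\ot_Ak\simeq V^*\ot_kV$.
 The spectrum $\hom(X,X)$ has the same homotopy groups as $A$, so it is
connective.
 Hence $V^*\ot_kV$ is connective, which means that $V$ is concentrated
in a single degree.
 Thus $\wh X\simeq A^r[c]$.
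 The ring $\pi_0\hom(X,X)\simeq\wh S$ is commutative, so $r=1$.
\end{proof}

 Now we can prove the main result of this paper.
 We extend the list of symbols by writing
$\sD^\perf_{I\tors}(R\modl)$ for the category of perfect complexes with
$I$-torsion cohomology.

\begin{thm} \label{main-theorem}
 Let $p$ be a prime and $n\ge2$ be an integer. \par
\textup{(a)} There exist a finite local\/ $\F_p$-algebra $B$ and
an integer~$m$ such that the ring $R=B[s_1,\dotsc,s_m]\ltimes E$ has
the following property.
 For any symbol\/ $\st=\bb$, $+$, $-$, $\varnothing$, or\/~$\perf$,
the triangulated category\/ $\sD^\st_{I\tors}(R\modl)$ has infinitely
many\/ $\F_p$-linear DG-enhancements that are pairwise inequivalent as\/
$\infty$-categories.
 Their homotopy $n$-categories are all equivalent to that of
the standard enhancement. \par
\textup{(b)} For $B=\F_p$ and any even $m>pn$, the same holds with
stable\/ $\infty$-categories in place of\/ $\F_p$-linear DG-categories.
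 In this case, infinitely many of the enhancements admit no\/
$\F_p$-linear structure.
\end{thm}

\begin{proof}
 In the case~(a), apply Corollary~\ref{tensor-power} with $r=pn+3$ and
put $m=j-2$.
 In the case~(b), use Example~\ref{prime-field-example}.
 In both cases, Theorem~\ref{negligible-class} provides nonzero
$(n+2)$-negligible transformations $s_1^i\eta$, \,$i\ge0$, which are
$k$-linear in the case~(a).
 By Lemma~\ref{order-lemma}, their orders are finite and unbounded.
 Choose among them a sequence $\eta_1$, $\eta_2$,~\dots\ with pairwise
distinct orders, and put $\eta_0=0$.

 By Proposition~\ref{negligible-equivalence}, there are equivalences
$h_n\cE(\eta_i)\simeq h_n\cE(0)$ over $h_n\cT$.
 By Lemma~\ref{triangulated-lemma}, they induce triangulated
equivalences of the homotopy categories.
 These match the liftings of the objects of $\cC$, hence also
the localizing subcategories generated by them.
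 So $h_n\cT(\eta_i)\simeq h_n\cT(0)$.
 By Proposition~\ref{standard-model}, we obtain triangulated
equivalences
\begin{equation} \label{exotic-equivalence}
 h_1\cT(\eta_i)\simeq\sD_{I\tors}(R\modl).
\end{equation}
 They take $G_{\eta_i}$ to $G_R$, because the lifting of $G$ is unique.
 In the case~(a), the $\infty$-category $\cT(\eta_i)$ is $k$-linear by
Lemma~\ref{equalizer-lemma}(a), and it has a compact generator
by~\eqref{exotic-equivalence}.
 So it is the derived $\infty$-category of a DG-algebra over~$k$.
 The equivalences~\eqref{exotic-equivalence} are $k$-linear, being
additive.

 Suppose that $\cT(\eta_i)\simeq\cT(\eta_j)$.
 In view of~\eqref{exotic-equivalence}, such an equivalence induces
a triangulated autoequivalence of $\sD_{I\tors}(R\modl)$.
 By Proposition~\ref{unit-is-intrinsic}, it takes $G_{\eta_i}$ to
a shift of~$G_{\eta_j}$.
 Hence $A(\eta_i)\simeq A(\eta_j)$, so $o(\eta_i)=o(\eta_j)$ and $i=j$.
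 This settles the case $\st=\varnothing$.

 For the other symbols, let $\cT^\st(\eta_i)\subset\cT(\eta_i)$ be
the full subcategory corresponding to $\sD^\st_{I\tors}(R\modl)$
under~\eqref{exotic-equivalence}.
 By the main theorem of~\cite{CNS2}, any triangulated autoequivalence of
$\sD^\st_{\mathsf{qc},Z}(X)$, for a quasi-compact quasi-separated scheme
$X$ and a closed subset $Z$ with a quasi-compact complement, restricts
to an autoequivalence of the subcategory of perfect complexes.
 So an equivalence $\cT^\st(\eta_i)\simeq\cT^\st(\eta_j)$ restricts to
an equivalence $\cT^\perf(\eta_i)\simeq\cT^\perf(\eta_j)$.
 Passing to the ind-objects, we get $\cT(\eta_i)\simeq\cT(\eta_j)$, and
$i=j$ again.

 Finally, let $B=k$, and suppose that $\cT^\st(\eta_i)$ has a $k$-linear
structure.
 Then so does $\cT(\eta_i)=\Ind\cT^\perf(\eta_i)$.
 Hence $A(\eta_i)$ is a square-zero extension of $\wh S$ in associative
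$k$-algebras.
 The obstruction to lifting the map $S\to\wh S$ lies in
$\HH^{m+2}(S/k,H^*)$.
 This group vanishes, as $S$ is a polynomial ring in $m$ variables
over~$k$.
 By Lemma~\ref{order-lemma}(a), it follows that $i=0$.
\end{proof}

\begin{cor}
 Let\/ $\st=\bb$, $+$, $-$, or\/~$\varnothing$.
 In every positive characteristic, each of the following classes
contains a triangulated category with infinitely many pairwise
inequivalent DG-enhancements: \par
\textup{(a)} the categories\/ $\sD^\st_{\mathsf{qc},Z}(X)$, where $X$ is
an affine scheme and $Z$ is a closed point with a quasi-compact
complement; \par
\textup{(b)} the categories\/ $\sD^\st_{\mathsf B}(\mathsf A)$, where\/
$\mathsf A$ is a category of modules and\/ $\mathsf B$ is a Serre
subcategory closed under direct sums; \par
\textup{(c)} the categories\/ $\sD^\st_{I\ctra}(R\modl)$ of derived
complete complexes.
\end{cor}

\begin{proof}
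 Let $R$ be the ring from Theorem~\ref{main-theorem}(a).
 Take $X=\Spec R$ and $Z=\Spec R/I$ in part~(a), and
$\mathsf B=R\modl_{I\tors}\subset\mathsf A=R\modl$ in part~(b).
 Part~(c) follows by the MGM duality~\eqref{mgm}.
\end{proof}

\appendix

\Section{Topological Hochschild Homology} \label{thh-appx}

 This appendix states the known results on $\THH$ that are used above.
 We denote by $\bS$ the sphere spectrum and by $V^{tC_p}$ the Tate
construction.

\subsection{{}} \label{appx-coefficients}
 For a spectral category $\cA$ and a bimodule $N$ over it,
$\THH(\cA;N)$ is the realization of the cyclic bar construction.
 One puts $\THH(\cA)=\THH(\cA;\cA)$.
 The group $C_p$ acts on $\THH(\cA;N^{\ot_\cA p})$ by rotation.
 Applying the Tate diagonal in every simplicial degree, one obtains
the \emph{Frobenius map}
$$
 \varphi\colon\THH(\cA;N)\rarrow\THH(\cA;N^{\ot_\cA p})^{tC_p},
$$
which is natural in the pair $(\cA,N)$.
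 For $N=\cA$, this is the cyclotomic Frobenius
$\THH(\cA)\to\THH(\cA)^{tC_p}$ of~\cite[Section~III.2]{NS}.
 The construction with coefficients goes back to Lindenstrauss and
McCarthy~\cite{LM}.
 See~\cite[Theorem~D]{KMN} for the above formulation in the case of ring
spectra, and~\cite{CLMPZ} for spectral categories.

\subsection{{}} \label{appx-localization}
 The functor $\THH$ from small stable $\infty$-categories to cyclotomic
spectra is Morita invariant and takes localization sequences to fiber
sequences~\cite{BM}.
 Together with the Thomason--Trobaugh localization theorem~\cite{TT},
this has the following consequence.
 Let $s_1$,~\dots, $s_m$ be elements of a commutative ring~$S$.
 Then $\THH$ of the perfect complexes supported on their zero locus is
the total fiber of the cube
$T\mapsto\THH(S[s_i^{-1}:i\in T])$, where $T\subset\{1,\dotsc,m\}$.

\subsection{{}} \label{appx-commutative}
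 On commutative ring spectra, $\THH$ is a colimit-preserving functor to
commutative ring spectra, and $\varphi$ is multiplicative.
 There is a natural ring map $\THH(B)\to B$, equivariant for the trivial
action on~$B$.
 So one has a natural map of commutative ring spectra
$$
 \Phi\colon\THH(B)\overset\varphi\rarrow\THH(B)^{tC_p}\rarrow B^{tC_p}
$$
\cite[Sections~IV.1--IV.2]{NS}.
 For an ordinary $k$-algebra $B$, one has
$\pi_*B^{tC_p}=B\ot_k\wh H^{-*}(C_p,k)$, and $\Phi$ acts on $\pi_0$ by
$x\mapsto x^p$.

 By B\"okstedt's theorem, $\THH_*(k)=k[\sigma]$ with $\deg\sigma=2$.
 The element $\varphi(\sigma)$ is invertible in $\pi_*\THH(k)^{tC_p}$
\cite[Corollary~IV.4.13]{NS}, so $\Phi(\sigma)$ is invertible, too.

 For an algebra or a linear category over a commutative ring $\Lambda$,
the (derived) Hochschild homology is
$\HH({-}/\Lambda)=\THH({-})\ot_{\THH(\Lambda)}\Lambda$.
 In particular, $\HH({-}/k)$ is the cone of $\sigma$ acting on
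$\THH({-})$.
 As $\THH_1(\Z)=\THH_2(\Z)=0$, the map $\THH({-})\to\HH({-}/\Z)$ is
an isomorphism in the degrees $\le2$ for ordinary rings.
 See~\cite[Sections~2 and~6]{BMS}.

\subsection{{}} \label{appx-monoids}
 Let $\Pi$ be a commutative monoid, written additively.
 Then $\THH(\bS[\Pi])$ is the suspension spectrum of the cyclic bar
construction of $\Pi$, and its Frobenius comes from the $p$-fold diagonal
map of spaces~\cite[Lemma~IV.3.1]{NS}.
 Passing to the connected components, one obtains a natural map of
commutative cyclotomic ring spectra $\THH(\bS[\Pi])\to\bS[\Pi]$.
 Here the target has the trivial action, and its Frobenius is induced by
$w\mapsto pw$.
 The inclusion of the $0$-simplices is a natural nonequivariant section.

 For a commutative $\Z[\Pi]$-algebra $B$, it follows that
$$
 \THH(B/\bS[\Pi])=\THH(B)\ot_{\THH(\bS[\Pi])}\bS[\Pi]
$$
is a commutative cyclotomic ring spectrum under $\THH(B)$, with
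an equivariant map to~$B$.
 Its base change along $\THH(\Z)\to\Z$ is $\HH(B/\Z[\Pi])$.
 This is the construction of~\cite[Section~11.1]{BMS}, where it is
written out for $\Pi=\N$.

\bigskip

\end{document}
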